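\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\hspace{2em}{\itshape #1: }}{\hspace*{\fill}$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Energy Efficiency Versus Transmit Power\\ in Slow Fading MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy efficiency, or goodput per unit of consumed power, of a
multiple antenna link in slow fading. Belmega and Lasaulce conjectured that it
is a quasi-concave function of the transmit power in i.i.d.\ Rayleigh channels
with uniform power allocation. We prove this conjecture for all numbers of
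antennas and all rates. The result extends to arbitrary precoders and transmit
correlation, to Rician channels with a rank-one mean and any $K$-factor under
uniform allocation, and to coding over several fading blocks. Circuit power and
channel estimation error may be included. It follows from a joint
log-concavity property of the success probability, which also shows that the
outage capacity is concave in the power. For i.i.d.\ Rayleigh channels with
uniform allocation, we prove in addition that the power required to support a
given rate has a log-concave density in decibels. Hence the success probability
is S-shaped in the power, and the local diversity gain is monotone.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A transmitter that does not know a slowly fading channel wastes energy in two
ways. At low power most packets are lost, and at high power additional energy
saves few packets. The usual measure of this tradeoff is the \textit{energy
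efficiency}, the rate times the probability of success divided by the consumed
power \cite{goodman00}. Energy-efficient power control rests on this ratio having a
single peak. That property is commonly obtained by assuming that the success
probability is \textit{S-shaped}, i.e., first convex and then concave in the
power \cite{rodriguez03}, \cite{meshkati07}.

For a multiple-input/multiple-output (MIMO) link with good codes, the success
probability is one minus the outage probability \cite{ozarow94},
\cite{telatar99}, so its shape is determined by the channel. With one antenna at
either end of an i.i.d.\ Rayleigh channel and uniform power allocation, it is an
incomplete gamma function. With several antennas at both ends, it is a multiple
integral of the Wishart eigenvalue density over a curved region, from which the
shape is hard to read.

Belmega and Lasaulce \cite[Sec.~IV]{belmega11} conjectured that the energy
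efficiency of the i.i.d.\ Rayleigh channel with uniform power allocation is
quasi-concave in the power for any numbers of antennas. They supported the
conjecture with the case of one receive antenna, with asymptotic regimes, and
with simulations. Varma \textit{et al.}\ \cite{varma13} added circuit power and
imperfect channel estimation to the model, and their analysis relies on the
S-shape of the success probability. To our knowledge, neither property has been
proved for general finite arrays.

In this paper, we prove both properties for every array size and every rate.
Quasi-concavity is obtained for a much larger class of channels than was
conjectured, and it comes with uniqueness of the optimal power and a sharp bound
on the outage probability at that power. The main step is to find coordinates in
which Pr\'ekopa's theorem \cite{prekopa73} applies. For quasi-concavity, these are
the reciprocal of the signal-to-noise ratio (SNR) and the rate per unit SNR. For
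the S-shape, we use a change of variables that makes the logarithm of the
required SNR an affine function and preserves the log-concavity of the eigenvalue
density.

Two of our tools have been used before in random matrix theory. The interlacing
description of rank-one updates appears in \cite{baryshnikov01},
\cite{forrester05}, \cite{dieker09}, and log-concavity of eigenvalue distributions
has been studied with Brunn--Minkowski type inequalities in \cite{okounkov96},
\cite{baslingker24}. We derive the formulas that we need.

Section \ref{sec:model} describes the channels that we treat. Section
\ref{sec:success} establishes the joint log-concavity of the success probability,
and Section \ref{sec:efficiency} deduces the conjecture and its extensions.
Section \ref{sec:shape} studies the required SNR and proves the S-shape. Section
\ref{sec:conclusion} concludes the paper, and the longer proofs are collected in
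the Appendix.

\section{The Channel Model}
\label{sec:model}

A link has $n_t$ transmit and $n_r$ receive antennas, and a codeword spans
$L\geq1$ independent fading blocks. The quasi-static channel is the case $L=1$.
In each block, the channel matrix is
\begin{equation}
H=\sqrt{\frac{K}{K+1}}\,h_rh_t^*+\sqrt{\frac{1}{K+1}}\,C_r^{1/2}H_wC_t^{1/2},
\label{eq:channel}
\end{equation}
where $K\geq0$ is the Rician factor, $h_r$ and $h_t$ are fixed array responses,
and $C_r$ and $C_t$ are positive definite correlation matrices. Throughout, $H_w$
denotes a matrix of the appropriate size with i.i.d.\ $\mathcal{CN}(0,1)$ entries,
and $^*$ is the conjugate transpose. The transmitter uses a fixed $n_t\times r$
precoder $F$ of rank $r$ with $\tr FF^*=1$. We say that the allocation is
\textit{uniform} if $F^*F=I/r$.

We call a block \textit{admissible} if it is of one of the following types:
\begin{enumerate}
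\item[(a)] $K=0$ and $C_r=I$, with any $C_t$ and any $F$;
\item[(b)] $K=0$, $C_t=I$, and uniform allocation, with any $C_r$;
\item[(c)] $C_r=I$, $C_t=I$, and uniform allocation, with any $K$;
\item[(d)] $C_r=I$ and $r\leq n_r$, with any $K$, any $C_t$, and any $F$.
\end{enumerate}
The channel is admissible if all of its blocks are. Types and parameters may
differ from block to block.

Let $G_l$ be the product $HF$ in the $l$-th block. The receiver knows $G_l$ and
the transmitter does not. At SNR $\rho>0$, the mutual information in nats is
\begin{equation}
\mathcal{I}(\rho)\triangleq\frac1L\sum_{l=1}^{L}\log\det\left(I+\rho\,G_l^*G_l\right),
\label{eq:mi}
\end{equation}
and the \textit{success probability} at rate $R>0$ is
\begin{equation}
S(\rho,R)\triangleq\Pr\{\mathcal{I}(\rho)\geq R\}.
\end{equation}
Each $G_l$ has a positive density, so $S(\rho,R)>0$. Moreover, $S$ is nondecreasing
in $\rho$, tends to zero as $\rho\to0$, and tends to one as $\rho\to\infty$.

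The SNR is proportional to the transmit power. We therefore define the energy
efficiency as
\begin{equation}
\eta(\rho)\triangleq\frac{R\,S(\rho_e(\rho),R)}{a\rho+b},
\label{eq:eta}
\end{equation}
where $a>0$, the constant $b\geq0$ is the circuit power, and $\rho_e(\rho)>0$ is an
effective SNR. We assume that
\begin{equation}
\xi(z)\triangleq\frac{1}{\rho_e(1/z)}\ \mbox{ is convex and increasing on }(0,\infty),
\mbox{ and }\xi(0+)=0.
\label{eq:xi}
\end{equation}
Perfect channel knowledge corresponds to $\rho_e(\rho)=\rho$ and $\xi(z)=z$. The
standard model of estimation error with $\tau$ pilot symbols per transmit antenna
\cite{hassibi03}, \cite{varma13} is $\rho_e(\rho)=\tau\rho^2/(1+\rho+\tau\rho)$. It gives
$\xi(z)=(z^2+(1+\tau)z)/\tau$, which also satisfies (\ref{eq:xi}).

The conjecture of \cite{belmega11} states that $\eta$ is quasi-concave when $L=1$,
$K=0$, $C_r=I$, $C_t=I$, $F=I/\sqrt{n_t}$, $b=0$, and $\rho_e(\rho)=\rho$.

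\section{Success Probability in Fading Channels}
\label{sec:success}

A function $f:\R^p\to[0,\infty)$ is \textit{log-concave} if
$f((1-\theta)x+\theta y)\geq f(x)^{1-\theta}f(y)^{\theta}$ for all $x,y$ and
$\theta\in(0,1)$. A function given on a convex set is extended by zero. We use the
following result.

\textit{Pr\'ekopa's theorem \cite{prekopa73}:} If $f$ is log-concave on
$\R^p\times\R^q$ and integrable in its second argument, then
$x\mapsto\int f(x,y)\,dy$ is log-concave.

In particular, marginals of a log-concave density are log-concave, and so are the
tail probabilities of a log-concave density on the line.

\subsection{Eigenvalue Distributions}

The line-of-sight component will enter through the function
\begin{equation}
\Psi_n(x)\triangleq\sum_{k=0}^{\infty}\alpha_k\frac{x^k}{k!},\qquad
\alpha_k\triangleq\frac{(n-1)!}{(n+k-1)!}.
\label{eq:psi}
\end{equation}
We obtain its log-concavity from the monotonicity of $\alpha_{k+1}/\alpha_k$. This
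criterion was applied to the noncentral chi-square distribution function in
\cite[Theorem~1]{bai09}.

\begin{lemma}
\label{lem:psi}
The function $\Psi_n$ is log-concave on $[0,\infty)$. If $U$ is a Haar distributed
$n\times n$ unitary matrix, then for $u,w\in\C^n$,
\begin{equation}
\E\left[\exp\left(2\re\,(Uu)^*w\right)\right]=\Psi_n\left(\|u\|^2\|w\|^2\right).
\label{eq:haar}
\end{equation}
\end{lemma}

\begin{pf}
See the Appendix.
\end{pf}

For a correlated channel, the eigenvalue density involves a determinant of
exponentials. The next lemma shows that it is nevertheless log-concave.

\begin{lemma}
\label{lem:eig}
Let $g_1,\ldots,g_r$ be independent random vectors in $\C^n$. Suppose that $g_j$ has
density $\varphi_j(\|g\|^2)$, where $\varphi_j$ is positive and log-concave on
$[0,\infty)$. Then the $\min\{n,r\}$ nonzero eigenvalues of $\sum_jg_jg_j^*$, listed in
decreasing order, have a log-concave joint density.
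\end{lemma}

\begin{pf}
See the Appendix.
\end{pf}

\subsection{Joint Log-Concavity}

We now measure power by $z=1/\rho$ and rate by $y=R/\rho$. In these variables, the
event of success is convex jointly in the channel eigenvalues and the operating
point, which leads to our key theorem.

\begin{theorem}
\label{th:joint}
For every admissible channel, the function
\begin{equation}
\Lambda(z,y)\triangleq S\left(\frac1z,\frac yz\right)
\end{equation}
is log-concave on $(0,\infty)^2$.
\end{theorem}

\begin{pf}
See the Appendix.
\end{pf}

A fixed rate corresponds to a ray $y=Rz$, and a fixed power corresponds to a line
on which $z$ is constant. Thus $S(\rho,R)$ is log-concave in $1/\rho$ and also in $R$.

\section{Energy Efficiency Versus Transmit Power}
\label{sec:efficiency}

The following theorem contains the conjecture of \cite{belmega11}.

\begin{theorem}
\label{th:efficiency}
For every admissible channel and every $R>0$, the function $\log\eta(1/z)$ is strictly
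concave in $z>0$. There is a unique $\rho^\star\in(0,\infty)$ such that $\eta$ is strictly
increasing on $(0,\rho^\star]$ and strictly decreasing on $[\rho^\star,\infty)$. Moreover,
\begin{equation}
S(\rho_e(\rho^\star),R)\geq e^{-1},
\label{eq:onebye}
\end{equation}
and the constant $e^{-1}$ cannot be increased.
\end{theorem}

\begin{pf}
By Theorem \ref{th:joint}, $\log\Lambda(z,Rz)$ is concave, and it is nonincreasing in
$z$. Since $\xi$ is convex,
\begin{equation}
\ell(z)\triangleq\log\Lambda(\xi(z),R\,\xi(z))=\log S(\rho_e(1/z),R)
\end{equation}
is concave as well. By (\ref{eq:xi}), $\ell(0+)=0$ and $\ell(z)\to-\infty$ as
$z\to\infty$. Concavity then gives $\ell(z)\leq-cz$ for some $c>0$ and all large $z$.
From (\ref{eq:eta}),
\begin{equation}
\log\eta(1/z)=\log R+\ell(z)+\log\frac{z}{a+bz}.
\label{eq:logeta}
\end{equation}
The last term has second derivative $-z^{-2}+b^2(a+bz)^{-2}<0$. Therefore
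(\ref{eq:logeta}) is strictly concave and tends to $-\infty$ at both ends of
$(0,\infty)$. It has a unique maximizer $z^\star$ and is strictly monotone on each side
of it, and we take $\rho^\star=1/z^\star$.

For $\theta\in(0,1)$, concavity and $\ell(0+)=0$ give
$\ell(\theta z^\star)\geq\theta\ell(z^\star)$. Comparing the values of (\ref{eq:logeta}) at
$z^\star$ and $\theta z^\star$, we get
\begin{equation}
(1-\theta)\ell(z^\star)\geq\ell(z^\star)-\ell(\theta z^\star)
\geq\log\frac{\theta(a+bz^\star)}{a+b\theta z^\star}\geq\log\theta.
\end{equation}
Dividing by $1-\theta$ and letting $\theta\to1$ yields (\ref{eq:onebye}). For a
single-antenna Rayleigh channel with $L=1$, $b=0$, and $\rho_e(\rho)=\rho$, we have
$\ell(z)=-(e^R-1)z$, and equality holds.
\end{pf}

Under a power limit $\rho\leq\rho_{\max}$, the most efficient SNR is therefore
$\min\{\rho^\star,\rho_{\max}\}$, and a one-dimensional search for it cannot stop at a
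false local maximum.

A transmitter may instead fix the outage probability $\epsilon\in(0,1)$ and adapt its
rate. It then achieves the outage capacity
\begin{equation}
C_\epsilon(\rho)\triangleq\sup\{R>0:S(\rho,R)\geq1-\epsilon\}
\end{equation}
for the given precoders. Although $\mathcal{I}(\rho)$ is concave for each channel
realization, quantiles do not preserve concavity in general. Here they do.

\begin{corollary}
\label{cor:capacity}
For every admissible channel and every $\epsilon\in(0,1)$, $C_\epsilon(\rho)$ is concave in
$\rho$. Consequently, $C_\epsilon(\rho)/(a\rho+b)$ is quasi-concave.
\end{corollary}

\begin{pf}
Since $0<\mathcal{I}(\rho)<\infty$ almost surely, $C_\epsilon(\rho)$ is positive and finite.
The set $\{(z,y):\Lambda(z,y)\geq1-\epsilon\}$ is convex by Theorem \ref{th:joint}, so its
upper boundary $y_\epsilon(z)=zC_\epsilon(1/z)$ is concave. Then
$C_\epsilon(\rho)=\rho\,y_\epsilon(1/\rho)$ is concave, because the perspective of a concave
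function is concave \cite[Sec.~3.2.6]{boyd04}. Finally, each set
$\{\rho:C_\epsilon(\rho)\geq c(a\rho+b)\}$ is an interval.
\end{pf}

\section{Shape of the Success Probability}
\label{sec:shape}

Theorem \ref{th:joint} does not determine the sign of the second derivative of $S$
in $\rho$. In this section we determine it for the \textit{i.i.d.\ Rayleigh channel},
by which we mean that every block has $K=0$, $C_r=I$, $C_t=I$, and uniform allocation
over the same number $r$ of streams. We write $N\triangleq Lrn_r$.

\subsection{Distribution of the Required SNR}

Fix $R>0$ and define the \textit{required SNR} $\rho_R$ as the solution of
$\mathcal{I}(\rho_R)=R$, which exists and is unique almost surely. Then
\begin{equation}
S(\rho,R)=\Pr\{\rho_R\leq\rho\}.
\label{eq:cdf}
\end{equation}

\begin{theorem}
\label{th:density}
For the i.i.d.\ Rayleigh channel and every $R>0$, the random variable $\log\rho_R$ has
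a log-concave density $f$. It can be written as
\begin{equation}
f(x)=\frac{1}{(N-1)!}\,\E\left[\left(Ve^{-x}\right)^N\exp\left(-Ve^{-x}\right)\right]
\label{eq:f}
\end{equation}
for a random variable $V$ with $rLR\leq V\leq r(e^{LR}-1)$.
\end{theorem}

\begin{pf}
See the Appendix.
\end{pf}

\subsection{Consequences for Performance}

\begin{corollary}
\label{cor:sshape}
For the i.i.d.\ Rayleigh channel and every $R>0$, there is a $\rho_0\in(0,\infty)$ such
that $S(\rho,R)$ is strictly convex in $\rho$ on $(0,\rho_0]$ and strictly concave on
$[\rho_0,\infty)$.
\end{corollary}

\begin{pf}
By (\ref{eq:cdf}), the derivative $\partial S/\partial\rho$ at $\rho=e^x$ equals
$e^{-x}f(x)$, which is log-concave. By (\ref{eq:f}) and the bounds on $V$, this function
is positive and real analytic, and it tends to zero as $x\to\pm\infty$. It cannot be
constant on an interval. Hence it increases strictly up to a unique maximizer
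$\log\rho_0$ and decreases strictly afterwards.
\end{pf}

The S-shape assumed in \cite{rodriguez03} and \cite{meshkati07} is thus an exact
property of these channels at every array size. Theorem \ref{th:density} also
describes the outage curve on logarithmic axes, whose negative slope is the local
diversity gain
\begin{equation}
d(\rho)\triangleq-\frac{\partial\log(1-S(\rho,R))}{\partial\log\rho}.
\end{equation}

\begin{corollary}
\label{cor:diversity}
For the i.i.d.\ Rayleigh channel and every $R>0$, $d(\rho)$ is nondecreasing and tends to
$N$ as $\rho\to\infty$.
\end{corollary}

\begin{pf}
The function $\log(1-S(e^x,R))=\log\int_x^\infty f$ is concave by Pr\'ekopa's theorem.
By (\ref{eq:f}), it equals $-Nx+O(1)$ as $x\to\infty$, so its slope decreases to $-N$.
\end{pf}

\section{Conclusion}
\label{sec:conclusion}

We proved that the success probability of a large class of slow fading MIMO channels
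is jointly log-concave in the reciprocal SNR and the rate per unit SNR. This settled
the quasi-concavity conjecture of Belmega and Lasaulce, extended it to precoded,
correlated, and Rician channels, and showed that the outage capacity is concave in
the power. For i.i.d.\ Rayleigh channels with uniform allocation, we also proved that
the success probability is S-shaped. Our results concern a fixed precoder and do not
address the separate problem in \cite{belmega11} of finding the best one. They also
leave open the case of correlation at both ends, and the S-shape for correlated or
Rician channels.

\appendix

\begin{pf}[Proof of Lemma \ref{lem:psi}]
For $x>0$, let $J$ be a random variable with $\Pr\{J=k\}=\alpha_kx^k/(k!\,\Psi_n(x))$ for
$k\geq0$. Since $\alpha_{k+1}=\alpha_k/(n+k)$, termwise differentiation gives
\begin{equation}
\frac{\Psi_n'(x)}{\Psi_n(x)}=\E\left[\frac{1}{n+J}\right],\qquad
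x\frac{d}{dx}\frac{\Psi_n'(x)}{\Psi_n(x)}=\mathrm{Cov}\left(J,\frac{1}{n+J}\right).
\end{equation}
The covariance is nonpositive because $1/(n+J)$ is a decreasing function of $J$. Hence
$\log\Psi_n$ is concave.

Next, $(Uu)^*w$ has the distribution of $c\,\omega$, where $c=\|u\|\|w\|$ and $\omega$ is
the first coordinate of a uniformly distributed unit vector in $\C^n$. The phase of
$\omega$ is uniform and independent of $|\omega|$, and $|\omega|^2$ is beta distributed with
parameters $1$ and $n-1$ (it equals one if $n=1$). Thus $\E[\omega^j\bar\omega^k]=0$ for
$j\neq k$, and $\E[|\omega|^{2k}]=k!\,\alpha_k$. Expanding $e^{c\omega}e^{c\bar\omega}$, we obtain
\begin{equation}
\E\left[e^{2c\re\omega}\right]=\sum_{k=0}^{\infty}\frac{c^{2k}}{(k!)^2}\,k!\,\alpha_k=\Psi_n(c^2),
\end{equation}
which is (\ref{eq:haar}).
\end{pf}

\begin{pf}[Proof of Lemma \ref{lem:eig}]
For a vector $x$ with decreasing entries, write $|x|=\sum_ix_i$ and
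$\Delta(x)=\prod_{i<k}(x_i-x_k)$, and define
\begin{equation}
D_j(x)\triangleq\Delta(x)\prod_ix_i^{(n-j)^+},
\end{equation}
where $t^+=\max\{t,0\}$. Let $A_j=\sum_{i\leq j}g_ig_i^*$, and let $\lambda^{(j)}$ list its
nonzero eigenvalues in decreasing order. The vector $\lambda^{(0)}$ is empty, with
$|\lambda^{(0)}|=0$ and $D_0(\lambda^{(0)})=1$. We will compute the distribution of
$\lambda^{(j)}$ given $g_1,\ldots,g_{j-1}$. The computation also shows by induction that
$\lambda^{(j)}$ has $\min\{j,n\}$ distinct entries almost surely.

Fix $j$ and put $m=\min\{j,n\}$. The matrix $A_{j-1}$ has $m$ distinct eigenvalues
$\mu_1>\cdots>\mu_m$. If $j>n$, then $\mu=\lambda^{(j-1)}$. If $j\leq n$, then
$\mu=(\lambda^{(j-1)},0)$, and the last eigenvalue has multiplicity $n-j+1$. Let $w_i$ be
the squared norm of the projection of $g_j$ on the eigenspace of $\mu_i$. The squared norm
maps Lebesgue measure on $\C^k$ to a multiple of $t^{k-1}dt$. Hence the conditional
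density of $w$ on $(0,\infty)^m$ is
\begin{equation}
c_j\,\varphi_j(w_1+\cdots+w_m)\,w_m^{(n-j)^+},
\label{eq:wdensity}
\end{equation}
where the constant $c_j$ does not depend on $g_1,\ldots,g_{j-1}$.

The characteristic polynomial of $A_j$ satisfies
\begin{equation}
\det(tI-A_j)=\det(tI-A_{j-1})\left(1-\sum_{i=1}^m\frac{w_i}{t-\mu_i}\right).
\end{equation}
The last factor has one zero above $\mu_1$ and one between each pair of consecutive
poles. These zeros form the vector $x=\lambda^{(j)}$, so
\begin{equation}
x_1>\mu_1>x_2>\mu_2>\cdots>x_m>\mu_m
\label{eq:interlace}
\end{equation}
and
\begin{equation}
1-\sum_{i=1}^m\frac{w_i}{t-\mu_i}=\prod_{k=1}^m\frac{t-x_k}{t-\mu_k}.
\end{equation}
Comparing residues, and then the coefficients of $1/t$ at infinity, gives
\begin{equation}
w_i=-\frac{\prod_k(\mu_i-x_k)}{\prod_{k\neq i}(\mu_i-\mu_k)},\qquad
\sum_{i=1}^mw_i=|x|-|\mu|.
\label{eq:w}
\end{equation}
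Conversely, every $x$ satisfying (\ref{eq:interlace}) makes all $w_i$ in (\ref{eq:w})
positive. Thus $x\mapsto w$ is a bijection from the region (\ref{eq:interlace}) onto
$(0,\infty)^m$.

We have $\partial w_i/\partial x_k=w_i/(x_k-\mu_i)$. With
$\Pi=\prod_{i,k}|x_k-\mu_i|$, Cauchy's determinant formula and (\ref{eq:w}) yield
\begin{equation}
\left|\det\frac{\partial w}{\partial x}\right|
=\left(\prod_iw_i\right)\frac{\Delta(x)\Delta(\mu)}{\Pi}
=\frac{\Pi}{\Delta(\mu)^2}\cdot\frac{\Delta(x)\Delta(\mu)}{\Pi}
=\frac{\Delta(x)}{\Delta(\mu)}.
\label{eq:jac}
\end{equation}
If $j\leq n$, we also have
\begin{equation}
\Delta(\mu)=\Delta(\lambda^{(j-1)})\prod_i\lambda_i^{(j-1)},\qquad
w_m=\frac{\prod_kx_k}{\prod_i\lambda_i^{(j-1)}}.
\end{equation}
In both cases, multiplying (\ref{eq:wdensity}) by (\ref{eq:jac}) shows that the
conditional density of $\lambda^{(j)}$ on the region (\ref{eq:interlace}) is
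\begin{equation}
c_j\,\varphi_j\left(|\lambda^{(j)}|-|\lambda^{(j-1)}|\right)
\frac{D_j(\lambda^{(j)})}{D_{j-1}(\lambda^{(j-1)})}.
\end{equation}
The ratios telescope. The joint density of $(\lambda^{(1)},\ldots,\lambda^{(r)})$ is
therefore proportional to
\begin{equation}
D_r(\lambda^{(r)})\prod_{j=1}^r\varphi_j\left(|\lambda^{(j)}|-|\lambda^{(j-1)}|\right)
\label{eq:pattern}
\end{equation}
on the convex cone defined by (\ref{eq:interlace}) for $j=1,\ldots,r$, and it vanishes
elsewhere. On this cone, $D_r$ is a product of positive linear functions, and each
$\varphi_j$ is evaluated at a positive linear function. Hence (\ref{eq:pattern}) is
log-concave. By Pr\'ekopa's theorem, so is the density of $\lambda^{(r)}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:joint}]
We first show that for each admissible block there is a random positive semidefinite
matrix $W$ with two properties. Its nonzero eigenvalues have the same joint distribution
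as those of $G^*G$, where $G=HF$, and it has a log-concave density on some real vector
space of Hermitian matrices.

For types (a), (c), and (d), $G$ has the distribution of
\begin{equation}
X=uv^*+H_wB^{1/2},
\label{eq:canonical}
\end{equation}
where $u=\sqrt{K/(K+1)}\,h_r$, $v=F^*h_t$, and $B=F^*C_tF/(K+1)$. For type (b), $G^*$ has
the distribution (\ref{eq:canonical}) with zero mean and $B=C_r/r$, and $G^*$ has the same
nonzero singular values as $G$. When the mean is zero, we set $v=0$. Let $X$ have size
$n\times p$. The matrix $B$ is positive definite, and at least one of the following
conditions holds:
\begin{enumerate}
\item[(i)] $v$ is zero or an eigenvector of $B$, as for types (a), (b), and (c);
\item[(ii)] $p\leq n$, as for type (d).
\end{enumerate}
Let $U$ be a Haar distributed $n\times n$ unitary matrix independent of $X$. Replacing $X$
by $UX$ does not change $X^*X$.

In case (i), we multiply $X$ on the right by a fixed unitary matrix, after which we may
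assume that $B=\mathrm{diag}(\beta_1,\ldots,\beta_p)$ and that only the first column can
have a nonzero mean $u_1$. Given $U$, the columns of $UX$ are independent, and the
distributions of columns $2,\ldots,p$ do not depend on $U$. The columns are therefore
independent unconditionally. By (\ref{eq:haar}), their densities are
$\varphi_j(\|g\|^2)$ with
\begin{equation}
\varphi_1(t)\propto e^{-t/\beta_1}\,\Psi_n\left(\|u_1\|^2t/\beta_1^2\right),\qquad
\varphi_j(t)\propto e^{-t/\beta_j}\quad(j\geq2).
\end{equation}
These functions are log-concave by Lemma \ref{lem:psi}. By Lemma \ref{lem:eig}, we may take
for $W$ the diagonal matrix of the ordered nonzero eigenvalues of $X^*X$.

In case (ii), the density of $X$ is proportional to
$\exp(-\tr(B^{-1}X^*X)+2\re\,u^*XB^{-1}v)$. By (\ref{eq:haar}), the density of $UX$ at a
point $Y$ depends only on $W=Y^*Y$ and is proportional to
\begin{equation}
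e^{-\tr(B^{-1}W)}\,\Psi_n\left(\|u\|^2\,v^*B^{-1}WB^{-1}v\right).
\label{eq:wishart}
\end{equation}
For $p\leq n$, the map $Y\mapsto Y^*Y$ carries Lebesgue measure on $\C^{n\times p}$ to a
multiple of $(\det W)^{n-p}\,dW$ on the cone of positive definite matrices. This is the
formula for the complex Wishart density \cite{goodman63}. The density of $W=X^*X$ is thus
proportional to the product of $(\det W)^{n-p}$ and (\ref{eq:wishart}). It is log-concave
by the concavity of $\log\det$ and Lemma \ref{lem:psi}.

Now choose such matrices independently for the $L$ blocks, and let $W$ denote the block
diagonal matrix formed from them. It has a log-concave density $q$ on a real vector space
of Hermitian matrices, and $\mathcal{I}(\rho)$ has the distribution of
$L^{-1}\log\det(I+\rho W)$. The function
\begin{equation}
(W,z)\mapsto z\log\det\left(I+\frac{W}{z}\right),\qquad W\succeq0,\quad z>0,
\end{equation}
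is the perspective of a concave function, so it is jointly concave
\cite[Sec.~3.2.6]{boyd04}. Therefore
\begin{equation}
\mathcal{A}\triangleq\left\{(W,z,y):W\succeq0,\ z>0,\ y>0,\
z\log\det\left(I+\frac Wz\right)\geq Ly\right\}
\end{equation}
is a convex set. Since
\begin{equation}
\Lambda(z,y)=\int\mathbf{1}_{\mathcal{A}}(W,z,y)\,q(W)\,dW
\end{equation}
and the integrand is log-concave in $(W,z,y)$, Pr\'ekopa's theorem completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:density}]
Let $M=L\min\{r,n_r\}$ and $\nu=|r-n_r|$. List the nonzero eigenvalues of the matrices
$rG_l^*G_l$ as $\lambda_1,\ldots,\lambda_M$, block by block and in decreasing order within
each block. Let $\mathcal{E}$ be the set of pairs $i<j$ that belong to the same block. The
density of $\lambda$ is proportional to \cite{telatar99}
\begin{equation}
\prod_{i=1}^M\lambda_i^{\nu}e^{-\lambda_i}\prod_{(i,j)\in\mathcal{E}}(\lambda_i-\lambda_j)^2
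\label{eq:laguerre}
\end{equation}
on the cone $\mathcal{K}$ where all $\lambda_i>0$ and $\lambda_i>\lambda_j$ for
$(i,j)\in\mathcal{E}$. The quantity $\zeta\triangleq r/\rho_R$ is the unique positive
solution of
\begin{equation}
\sum_{i=1}^M\log\left(1+\frac{\lambda_i}{\zeta}\right)=LR.
\label{eq:zeta}
\end{equation}

Introduce the coordinates
\begin{equation}
s_i\triangleq\log(\lambda_i+\zeta),\qquad i=1,\ldots,M,
\end{equation}
in which $\zeta$ depends on $\lambda$ through (\ref{eq:zeta}). Write $\bar s=M^{-1}\sum_is_i$
and $\delta=LR/M$. Then (\ref{eq:zeta}) reads $\log\zeta=\bar s-\delta$, and hence
\begin{equation}
\zeta=e^{\bar s-\delta},\qquad\lambda_i=e^{s_i}-e^{\bar s-\delta}.
\label{eq:inverse}
\end{equation}
The vector $s$ lies in the open convex set
\begin{equation}
\Omega\triangleq\left\{s\in\R^M:\ s_i>\bar s-\delta\mbox{ for all }i,\quad
s_i>s_j\mbox{ for }(i,j)\in\mathcal{E}\right\}.
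\end{equation}
Conversely, for $s\in\Omega$, the formulas (\ref{eq:inverse}) give a vector
$\lambda\in\mathcal{K}$ and a number $\zeta$ that satisfy (\ref{eq:zeta}). Thus
(\ref{eq:inverse}) is a bijection from $\Omega$ onto $\mathcal{K}$.

Define
\begin{equation}
\kappa(s)\triangleq\frac{\zeta}{M}\sum_{i=1}^Me^{-s_i}=\frac1M\sum_{i=1}^Me^{\bar s-\delta-s_i}.
\end{equation}
This function is convex, and $\kappa<1$ on $\Omega$. The Jacobian matrix of
(\ref{eq:inverse}) is $\mathrm{diag}(e^{s_i})-(\zeta/M)\mathbf{1}\mathbf{1}^T$, where
$\mathbf{1}$ is the vector of ones. Its determinant is $e^{M\bar s}(1-\kappa(s))>0$. By
(\ref{eq:laguerre}), the logarithm of the density of $s$ on $\Omega$ is, up to a constant,
\begin{equation}
M\bar s+\log(1-\kappa(s))+\nu\sum_{i=1}^M\log\lambda_i
+2\sum_{(i,j)\in\mathcal{E}}\log(\lambda_i-\lambda_j)-\sum_{i=1}^M\lambda_i.
\label{eq:logdensity}
\end{equation}

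We claim that all five terms are concave in $s$. The first is linear, and the second is the
logarithm of a positive concave function. For the third and fourth, we have
\begin{equation}
\log\lambda_i=s_i+\log\left(1-e^{\bar s-\delta-s_i}\right),\qquad
\log(\lambda_i-\lambda_j)=s_i+\log\left(1-e^{s_j-s_i}\right),
\end{equation}
and $\log(1-e^t)$ is concave for $t<0$.

It remains to show that $T\triangleq\sum_i\lambda_i=\sum_ie^{s_i}-Me^{\bar s-\delta}$ is convex
on $\Omega$. For any $h\in\R^M$, the Cauchy--Schwarz inequality gives
$(\sum_ih_i)^2\leq(\sum_ie^{s_i}h_i^2)(\sum_ie^{-s_i})$. Therefore
\begin{equation}
h^T(\nabla^2T)\,h=\sum_{i=1}^Me^{s_i}h_i^2-\frac{\zeta}{M}\left(\sum_{i=1}^Mh_i\right)^2
\geq(1-\kappa(s))\sum_{i=1}^Me^{s_i}h_i^2\geq0.
\end{equation}
This proves the claim, so $s$ has a log-concave density. Since
\begin{equation}
\log\rho_R=\log r+\delta-\bar s
\end{equation}
is a nonconstant affine function of $s$, Pr\'ekopa's theorem shows that $\log\rho_R$ has a
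log-concave density.

Finally, $T$ is the squared norm of the $N$ i.i.d.\ $\mathcal{CN}(0,1)$ entries of the
matrices $\sqrt r\,G_l$. It has density $t^{N-1}e^{-t}/(N-1)!$ and is independent of
$\lambda/T$. By (\ref{eq:zeta}), $\zeta$ is homogeneous of degree one in $\lambda$. Hence
$V\triangleq rT/\zeta$ is a function of $\lambda/T$, and $\rho_R=V/T$ with $V$ independent of
$T$. Conditioning on $V$ gives (\ref{eq:f}). The inequalities
$\log(1+T/\zeta)\leq LR\leq T/\zeta$, which follow from (\ref{eq:zeta}), give the bounds on
$V$. The function in (\ref{eq:f}) is positive and continuous. The log-concave density agrees
with it almost everywhere, so it is also positive and continuous on $\R$, and the two
coincide.
\end{pf}

\end{document}
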